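\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FU}{F_{\mathcal{U}}}
\newcommand{\FV}{F_{\mathcal{V}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\numberwithin{equation}{section}

\title{Gluing vertex algebras without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

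\begin{document}

\begin{abstract}
We prove a mirror equivalence theorem for braided tensor categories $\cU$ and $\cV$, neither of which need be semisimple or finite. Let $A$ be a simple commutative ind-algebra in $\cU\boxtimes\cV$ in which the two units form a dual pair, and suppose that $\cU$ has enough projectives and moderate growth. If $\cV$ also has enough projectives, or if $\cU$ is finite, then $A$ is the canonical algebra of a braid-reversed equivalence between tensor subcategories. If $\cV$ is arbitrary and $A$ has a non-zero morphism to the unit, then $A$ is the canonical algebra of a fully faithful braid-reversed functor. Counterexamples show that the theorem fails if these conditions on projectives and on $A$ are simply dropped. As an application, we classify the simple extensions of a tensor product of two simple self-contragredient $C_2$-cofinite vertex operator algebras in which the factors are mutual commutants. The self-contragredient extensions of CFT type are completely reducible over the tensor product, even if neither factor is rational.
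\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a simple vertex algebra with subalgebras $U$ and $V$ that are each other's commutants and whose conformal vectors add up to that of $A$. Mirror equivalence is the principle that $A$ is glued from $U$-modules and $V$-modules along a tensor equivalence that reverses braidings. It was established for fusion categories by Davydov, Nikshych and Ostrik \cite[Theorem 3.6]{DNO}, and for rational vertex operator algebras by Lin \cite{Lin}. Creutzig, Kanade and McRae \cite{CKM} allowed infinitely many simple objects and one non-semisimple factor. McRae \cite{M1} then removed the rigidity assumption on that factor, for semisimple multiplicity spaces.

In all these theorems the category of $U$-modules is semisimple, so that $A$ has the form $\bigoplus U_i\otimes V_i$ from the outset. This excludes the gluing of two logarithmic theories. Here we remove semisimplicity from both factors. We first state the categorical theorems, then their consequences for vertex operator algebras, and then the examples that limit them.

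\subsection{Tensor category results}

We work over an algebraically closed field $k$. Tensor categories are as in \cite{EGNO}: locally finite, abelian and rigid, with simple unit. A \emph{tensor subcategory} is a full subcategory containing $\one$ and closed under finite direct sums, subquotients, tensor products and duals. A tensor functor $\tau$ is \emph{braid-reversed} if it carries $c_{X,X'}$ to $c^{-1}_{\tau X',\tau X}$. As in \cite{EP}, a tensor category has \emph{moderate growth} if for every object $X$ there is an $n$ with $\dim\End(X^{\otimes n})<n!$. Finite tensor categories have this property.

Fix braided tensor categories $\cU$ and $\cV$, and let $(A,\mu,\iota)$ be a non-zero commutative algebra in $\Ind(\cU\boxtimes\cV)$. The units form a \emph{dual pair} in $A$ if composition with $\iota$ gives bijections
\[
\Hom(X\boxtimes\one,\one)\cong\Hom(X\boxtimes\one,A),\qquad
\Hom(\one\boxtimes Y,\one)\cong\Hom(\one\boxtimes Y,A)
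\]
for all $X\in\cU$ and $Y\in\cV$. Let $\cU_A\subseteq\cU$ be the smallest full subcategory, closed under finite direct sums and subquotients, such that $A\in\Ind(\cU_A\boxtimes\cV)$. Define $\cV_A\subseteq\cV$ in the same way. These subcategories are not assumed to be closed under tensor products.

\subsubsection{From braid-reversed functors to algebras}
The first theorem is a form of the standard canonical algebra construction; compare \cite[Lemma 3.5]{DMNO} and \cite[Section 3]{CKM}. We record the version needed for the converse.

\begin{mthm}\label{mthm:glue}
Let $\cZ\subseteq\cU$ be a tensor subcategory and $\tau:\cZ\to\cV$ a fully faithful braid-reversed tensor functor. There is a simple commutative algebra $A_\tau$ in $\Ind(\cZ\boxtimes\cV)$, in which the units form a dual pair, such that
\begin{equation}\label{eq:Atau}
\Hom(X\boxtimes Y,A_\tau)\cong\Hom_\cV(\tau X\otimes Y,\one)\qquad(X\in\cZ,\ Y\in\cV).
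\end{equation}
We have $\cU_{A_\tau}=\cZ$, and $\cV_{A_\tau}$ consists of the subquotients of the objects $\tau X$. The algebra determines $\tau$ up to monoidal natural isomorphism.
\end{mthm}

As an object, $A_\tau$ is the coend $\int^{X\in\cZ}X\boxtimes(\tau X)^*$. For semisimple $\cZ$ this is the direct sum over the simple objects.

\subsubsection{From algebras to braid-reversed functors}
Our main result is the converse.

\begin{mthm}\label{mthm:mirror}
Let $A$ be a simple commutative algebra in $\Ind(\cU\boxtimes\cV)$ in which the units form a dual pair. Assume that $\cU$ has moderate growth and that one of the following holds:
\begin{enumerate}
\item[(a)] $\cU$ has enough projectives and $\Hom(A,\one)\neq0$;
\item[(b)] each of the abelian categories $\cU_A$ and $\cV_A$ has a non-zero projective object.
\end{enumerate}
Then:
\begin{enumerate}
\item $\cU_A$ is a tensor subcategory, and $A\cong A_\tau$ as algebras for a fully faithful braid-reversed tensor functor $\tau:\cU_A\to\cV$.
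\item $\tau$ is an equivalence onto $\cV_A$ if and only if \textup{(b)} holds.
\item If $\iota:\one\to A$ splits, then $\cU_A$ is semisimple.
\end{enumerate}
Condition \textup{(b)} is automatic if $\cU$ and $\cV$ have enough projectives, if $A$ has finite length, or if $\cU$ is finite. In the last case $A$ has finite length.

If $\cU$ is semisimple and $A=\bigoplus_i U_i\boxtimes V_i$ with distinct simple $U_i$ and with $V_i\in\cV$, then \textup{(a)} is automatic and the growth assumption can be omitted.
\end{mthm}

The last sentence contains \cite[Main Theorem 2]{CKM}, without its ribbon and twist hypotheses. (The category called $\cV_A$ there is the essential image of $\tau$.) The two theorems together give a classification.

\begin{cor}
Suppose that $\cU$ is finite, or that $\cU$ has moderate growth and both $\cU$ and $\cV$ have enough projectives. Then $\tau\mapsto A_\tau$ is a bijection between isomorphism classes of:
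\begin{itemize}
\item braid-reversed equivalences from a tensor subcategory of $\cU$ to one of $\cV$;
\item simple commutative algebras in $\Ind(\cU\boxtimes\cV)$ in which the units form a dual pair.
\end{itemize}
\end{cor}

The proof takes place in the category $\Rep A$ of $A$-modules, with its induction functors $\FU:\cU\to\Rep A$ and $\FV:\cV\to\Rep A$. Call a morphism \emph{mixed} if it has the form $\FV Y\to\FU X$ or $\FU X\to\FV Y$ with $X\in\cU$ and $Y\in\cV$. Let $\Gamma(X)\subseteq\FU X$ be the sum of the images of all mixed morphisms into $\FU X$.

\begin{keylemma}
Let $A$ be simple and commutative, and let $\cU$ have moderate growth.
\begin{enumerate}
\item If $f=i\circ\pi$ is the epi--mono factorization of a mixed morphism, then the image of $f$ is rigid, and $f^*=\pi^*\circ i^*$ is the epi--mono factorization of $f^*$.
\item For every $X\in\cU$, the module $\Gamma(X)$ is the image of a single mixed morphism.
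\end{enumerate}
\end{keylemma}

When both categories are finite and $A$ has finite length, this follows from the exactness of simple algebras \cite{CSZ} together with \cite{SY1}. We know of no such general result for algebras of infinite length; see \cite{SY2} for simple current algebras.

The idea of deriving rigidity from a linear relation among $n!$ braids is due to Etingof and Penneys \cite{EP}, and it was extended to negligible objects in \cite{M3}. Those results concern braided categories, and $\Rep A$ is not braided. Our adaptation works because $\cU$ and $\cV$ centralize each other. A lifting argument with projective objects then replaces the non-zero dimensions used in \cite{CKM}.

\subsection{Applications to vertex operator algebras}

Let $U$ and $V$ be simple, self-contragredient, $\mathbb{N}$-graded vertex operator algebras whose categories of $C_1$-cofinite modules are closed under contragredients. By \cite{M3}, these are ribbon tensor categories of moderate growth. Let $\cU$ and $\cV$ be tensor subcategories of them. By an \emph{extension} we mean a $\mathbb{Z}$-graded conformal vertex algebra that contains $U\otimes V$, has the same conformal vector, and is a union of $U\otimes V$-submodules in $\cU\boxtimes\cV$.

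\begin{mthm}\label{mthm:voa}
In this setting:
\begin{enumerate}
\item If $\tau$ is as in Main Theorem \ref{mthm:glue} and $\theta_{\tau X}=\tau(\theta_X)^{-1}$ for all $X$, then $A_\tau$ is a simple extension in which $U$ and $V$ are mutual commutants.
\item Conversely, let $A$ be a simple extension in which $U$ and $V$ are mutual commutants, and let $\cU$ have enough projectives. Assume one of the following:
\begin{enumerate}
\item[(i)] $A$ has a non-degenerate invariant bilinear form;
\item[(ii)] $\cV$ has enough projectives, or $\cU$ is finite.
\end{enumerate}
Then $A\cong A_\tau$ for some $\tau:\cU_A\to\cV$ as in part \textup{(1)}. In case \textup{(ii)}, $\tau$ is an equivalence onto $\cV_A$.
\item If moreover $A$ is a self-contragredient vertex operator algebra of CFT type, then $A\cong\bigoplus_i U_i\otimes\tau(U_i)'$ for distinct simple $U$-modules $U_i$. In case \textup{(ii)}, the $\tau(U_i)$ are also simple and distinct.
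\end{enumerate}
\end{mthm}

Thus the decomposition assumed in \cite{CKM,M1} becomes a conclusion. For $C_2$-cofinite algebras, no assumption on the module categories remains.

\begin{cor}\label{cor:C2}
Let $U$ and $V$ be simple, self-contragredient, $\mathbb{N}$-graded and $C_2$-cofinite. Up to isomorphism, the simple vertex operator algebra extensions of $U\otimes V$ in which $U$ and $V$ are mutual commutants correspond bijectively to the equivalences between tensor subcategories of $\Rep U$ and $\Rep V$ that reverse braidings and twists. If such an extension is self-contragredient and of CFT type, then it is a multiplicity-free direct sum of simple $U\otimes V$-modules.
\end{cor}

\subsection{Examples}

One would like Main Theorem \ref{mthm:mirror} to hold without (a) or (b). The second and third examples below disprove this. All three examples are over $\CC$ and are symmetric of moderate growth.

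Let $B\subset SL_2$ be the upper triangular subgroup, $T$ its diagonal torus, and $u(x)$ its unipotent elements. Let $\chi$ be the character by which $B$ acts on $e_1\in\CC^2$. The functions on $SL_2$ invariant under right translation by all $u(x)$ are the polynomials in $ge_1$. So $B$ acts on them through the characters $\chi^n$ with $n\geq0$, and only constants are $B$-invariant. In the terminology of \cite{BB}, $B$ is epimorphic.

\subsubsection{The image of $\tau$ need not be closed under subobjects}
Take $\cU=\Rep SL_2$ and $\cV=\Rep B$, and let $\tau$ be restriction, which is fully faithful. Then $A_\tau=\mathcal{O}(SL_2)=\bigoplus_{n\geq0}L(n)\boxtimes L(n)|_B$, where $L(n)$ is the simple module of dimension $n+1$. The factors $L(n)|_B$ are not simple for $n>0$. This realizes the possibility raised in the remark closing \cite[Section 4]{CKM}. By Main Theorem \ref{mthm:mirror}, it cannot occur when $\cU$ is a fusion category.

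\subsubsection{Projectives on one side do not suffice}
Let $E=\CC^2$ be purely odd, with its symplectic form $\langle\cdot,\cdot\rangle$. Let $\cU$ be the category of finite-dimensional $SL_2$-equivariant $\Lambda(E)$-supermodules, that is, representations of the supergroup $SL_2\ltimes E$. It has enough projectives, namely the free $\Lambda(E)$-modules. Let $\cV=\Rep B$, and let $A=\mathcal{O}(SL_2)[\xi]$ with $\xi$ odd. The actions on $A$ are as follows:
\begin{itemize}
\item $SL_2$ acts by left translation and fixes $\xi$;
\item $v\in E$ acts by $D_v=\ell_v\,\partial_\xi$, where $\ell_v(g)=\langle v,ge_1\rangle$;
\item $B$ acts by right translation and scales $\xi$ by $\chi$.
\end{itemize}
The action of $B$ commutes with each $D_v$, because $\ell_v$ also has weight $\chi$.

A non-zero invariant ideal contains some $\phi\xi\neq0$, and hence the function $\pm\ell_v\phi$. It therefore meets $\mathcal{O}(SL_2)$ in a non-zero $SL_2$-stable ideal, so $A$ is simple. The $SL_2$-invariants are spanned by $1$ and $\xi$, and $D_v\xi\neq0$ for $v\neq0$. A $B$-invariant $\phi\xi$ would need $\phi$ of weight $\chi^{-1}$, so it vanishes. Hence the units form a dual pair.

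However, $D_vD_w$ vanishes on $A$, and hence on all of $\cU_A$. On $A\otimes A$ it sends $\xi\otimes\xi$ to $\pm(\ell_v\otimes\ell_w-\ell_w\otimes\ell_v)$, which is non-zero for independent $v,w$. So $\cU_A$ is not closed under tensor products, and $A$ is not of the form $A_\tau$.

\subsubsection{A split unit does not suffice}
Let $A=\mathcal{O}(SL_2\times SL_2)$. Let $G\cong(SL_2\times T)\ltimes\CC^3$ be generated by the transformations
\[
(g,h)\mapsto(g_0g,\,ht),\qquad(g,h)\mapsto\big(g,\,h\,u(q(ge_1))\big),
\]
where $g_0\in SL_2$, $t\in T$, and $q$ is a quadratic form on $\CC^2$. Let $H=SL_2\times B$ act through $(g,h)\mapsto(gb,\,h_0h\,t_b^{-1})$, where $t_b$ is the diagonal part of $b$. The two actions commute, since $q(gbe_1)=\chi(b)^2q(ge_1)$ and $t_bu(x)t_b^{-1}=u(\chi(b)^2x)$.

Take $\cU=\Rep G$ and $\cV=\Rep H$. The action of $G\times H$ is transitive, so $A$ is simple. A function invariant under either group is a $B$-invariant function of one variable, so the units form a dual pair. Both groups preserve the Haar integral, so $\iota$ splits.

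Write $ge_1=(x,y)$. The Lie algebra element $q$ acts by $\partial_q=q(x,y)\,\partial$, where $\partial$ generates the flow $h\mapsto hu(s)$. Thus $\partial_{x^2}\partial_{y^2}-\partial_{xy}^2$ vanishes on $A$. On $A\otimes A$ it acts by $(xy'-x'y)^2\,\partial\otimes\partial\neq0$. Again $\cU_A$ is not closed under tensor products.

\subsection{Outlook}

We do not know whether moderate growth can be omitted when $\cU$ is not semisimple. It holds automatically in the vertex algebraic setting above. Our counterexamples are categorical, and we have not realized them by vertex operator algebras. Finally, we assume that $\cV$ is rigid, so our results do not contain \cite{M1} for module categories to which the rigidity theorem of \cite{M3} does not apply.

\section{Algebras in Deligne products}

We suppress associativity and unit isomorphisms. Left duals have $\ev:X^*\otimes X\to\one$ and $\coev:\one\to X\otimes X^*$, and ${}^*X$ denotes a right dual.

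\subsection{Ind-completions}

Put $\cC=\cU\boxtimes\cV$. There are coalgebras $C$ and $C'$ whose finite-dimensional comodules form $\cU$ and $\cV$, and then $\Ind\cC$ is the category of $C\otimes C'$-comodules \cite[Sections 1.9 and 1.11]{EGNO}. Every object of $\Ind\cC$ is a quotient of a direct sum of objects $X\boxtimes Y$. The tensor product is exact and preserves colimits in each variable. The objects of $\cU_A$ are the finite-dimensional subquotients of the $C$-comodules $A^{\oplus m}$.

For $P\in\cU$, the $C'$-comodule of $C$-linear maps $P\to E$ defines a functor $H_P:\Ind\cC\to\Ind\cV$ with
\[
\Hom(Y,H_P(E))\cong\Hom(P\boxtimes Y,E).
\]
This functor is left exact and preserves directed unions, and $H_P(X\boxtimes Y)=\Hom(P,X)\otimes Y$. It is exact if $P$ is projective in $\cU$.

\begin{lemma}\label{lem:proj}
If $\cU$ has enough projectives or $A$ has finite length, then $\cU_A$ has a non-zero projective object. For any non-zero projective $P$ of $\cU_A$, the functor $H_P$ is exact on $\Ind(\cU_A\boxtimes\cV)$, and $H_P(A)\neq0$.
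\end{lemma}

\begin{proof}
We have $\one\in\cU_A$. If $\one$ has a projective cover in $\cU$, its largest quotient lying in $\cU_A$ is non-zero and projective in $\cU_A$. If $A$ has finite length, then $\cU_A$ is generated under sums and subquotients by one object. It therefore has enough projectives by \cite[Proposition 2.14]{De}.

An object of finite length that is projective in $\cU_A$ is projective in $\Ind\cU_A$, which gives exactness. Finally, $P$ is a quotient of a finite-dimensional $C$-subcomodule of some $A^{\oplus m}$. By projectivity it embeds in $A^{\oplus m}$, so $H_P(A)\neq0$.
\end{proof}

\subsection{Modules for a commutative algebra}

Let $\Rep A$ be the category of right $A$-modules in $\Ind\cC$. We recall some standard facts; see \cite[Section 8.8]{EGNO}.

The category $\Rep A$ is abelian and monoidal, and its tensor product preserves colimits in each variable. We write $\otimes$ and $\one$ for its tensor product and unit. Simplicity of $A$ means that every non-zero morphism to $\one$ is an epimorphism. The induction functor $F(W)=W\otimes A$ is exact, faithful and monoidal, and it is left adjoint to the forgetful functor. If $W\in\cC$, then $FW$ is rigid and $\Hom(FW,-)$ preserves filtered colimits.

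Induction is also central. That is, there are isomorphisms
\[
\sigma_{W,N}:FW\otimes N\longrightarrow N\otimes FW,
\]
natural in $W\in\Ind\cC$ and $N\in\Rep A$, that satisfy both hexagon identities and $\sigma_{W,FW'}=F(c_{W,W'})$.

Set $\FU X=F(X\boxtimes\one)$ and $\FV Y=F(\one\boxtimes Y)$, and abbreviate the first subscript of $\sigma$ to $X$ or $Y$. Since $\cU$ and $\cV$ centralize each other in $\cC$,
\begin{equation}\label{eq:centralize}
\sigma_{X,\FV Y}=\sigma_{Y,\FU X}^{-1}.
\end{equation}
For $N\in\Rep A$ and $P\in\cU$, adjunction gives natural isomorphisms
\begin{equation}\label{eq:adj}
\Hom(\FV Y,N\otimes\FU P^*)\cong\Hom(P\boxtimes Y,N)\cong\Hom(Y,H_P(N)).
\end{equation}

Tensoring with a rigid module, on either side, is exact, since this functor has both adjoints. The dual of an epimorphism between rigid modules is a monomorphism, by right exactness of the tensor product. We say that a module \emph{comes from} $\cV$ if it is isomorphic to $\FV Y$ for some $Y\in\cV$, and that it is \emph{$\cV$-generated} if it is a quotient of such a module. We use the same terms for $\cU$.

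\begin{lemma}\label{lem:ff}
If the units form a dual pair in $A$, then $\FU$ and $\FV$ are fully faithful. In particular, a $\cV$-generated submodule of $\FV Y$ equals $\FV Y'$ for a subobject $Y'\subseteq Y$, and similarly for $\cU$.
\end{lemma}

\begin{proof}
By adjunction, the map $\Hom(Y_1,Y)\to\Hom(\FV Y_1,\FV Y)$ is the map
\[
\Hom(\one\boxtimes(Y^*\otimes Y_1),\one)\longrightarrow\Hom(\one\boxtimes(Y^*\otimes Y_1),A)
\]
induced by $\iota$, which is bijective. The second claim follows because $\FV$ is full and exact.
\end{proof}

\section{From braid-reversed functors to algebras}

\begin{proof}[Proof of Main Theorem \ref{mthm:glue}]
Let $G:\cZ\boxtimes\cV\to\cV$ be the tensor functor with $G(X\boxtimes Y)=\tau X\otimes Y$, whose monoidal structure uses $c_{Y,\tau X'}$. It is central. Indeed, the half-braidings $c^{-1}_{-,\tau X}$ and $c_{Y,-}$ give braided functors from $\cZ$ and $\cV$ to the Drinfeld center of $\cV$, and their images centralize each other.

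The left exact functor $W\mapsto\Hom_\cV(GW,\one)$ is represented by an ind-object $A=A_\tau$. Let $\eta:GA\to\one$ be the universal morphism. Define the unit by $\id_\one$, and define the multiplication by $\eta\circ G\mu=\eta\otimes\eta$. This makes $A$ an associative algebra. It is commutative, because naturality of the half-braiding gives $(\eta\otimes\eta)\circ G(c_{A,A})=\eta\otimes\eta$. The dual pair condition follows from \eqref{eq:Atau}, since $\tau$ is fully faithful and $\cZ$ is closed under subquotients.

For $W,W'\in\cZ\boxtimes\cV$, rigidity gives a bijection
\[
\Hom(FW,FW')=\Hom(W,W'\otimes A)\longrightarrow\Hom(GW,GW'),\qquad f\mapsto(\id\otimes\eta)\circ Gf.
\]
It respects composition because $\eta$ is multiplicative. It respects tensor products by naturality of the half-braiding. Since $G(X\boxtimes\one)=G(\one\boxtimes\tau X)$, we obtain a monoidal natural isomorphism
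\begin{equation}\label{eq:glued}
\FU|_\cZ\cong\FV\circ\tau .
\end{equation}

Let $J\subseteq A$ be a non-zero ideal. It receives a non-zero morphism from some module $F(X\boxtimes Y)\cong\FV(\tau X\otimes Y)$ with $X\in\cZ$. So it contains a non-zero $\cV$-generated submodule of $A=\FV\one$. Lemma \ref{lem:ff} gives $J=A$, and $A$ is simple.

By construction $\cU_A\subseteq\cZ$. Conversely, for $X\in\cZ$ the object $X\boxtimes\one$ embeds in $\FU X\cong\FV\tau X$, which lies in $\Ind(\cU_A\boxtimes\cV)$. So $\cU_A=\cZ$, and in the same way $\tau X\in\cV_A$. By \eqref{eq:Atau}, every morphism $X\boxtimes Y\to A$ with $X\in\cZ$ factors through the morphism
\begin{equation}\label{eq:aX}
a_X:X\boxtimes{}^*(\tau X)\longrightarrow A
\end{equation}
that corresponds to evaluation. This proves the description of $\cV_A$. Finally, \eqref{eq:glued} determines $\tau$, because $\FV$ is fully faithful.
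\end{proof}

\section{From algebras to braid-reversed functors}

\subsection{Mirror equivalence}

Throughout this subsection, $A$ is simple and the units form a dual pair. We prove Main Theorem \ref{mthm:mirror} using the Key Lemma, whose proof is given in Section \ref{sec:key}. For semisimple $\cU$ there is the following substitute, which needs no growth assumption.

\begin{lemma}\label{lem:ss}
Let $\cU$ be semisimple and $A=\bigoplus_iU_i\boxtimes V_i$, with distinct simple $U_i$ and with $V_i\in\cV$. Then both conclusions of the Key Lemma hold, and $\Hom(A,\one)\neq0$.
\end{lemma}

\begin{proof}
The summand of $A$ with $U_i=\one$ is $\one\boxtimes H_\one(A)=\one$, so $\Hom(A,\one)\neq0$. Each $H_X(A)$ has finite length, so \eqref{eq:adj} gives conclusion (2).

We claim that every submodule $N\subseteq\FV Y$ comes from $\cV$. The functor $H_\one$ is exact, and $H_\one(\FV Y)=Y$. Dividing by $\FV H_\one(N)\subseteq N$, we may assume that $H_\one(N)=0$. If $N\neq0$, the adjoint morphism $\FV Y^*\otimes N\to\one$ is non-zero, hence an epimorphism. Applying $H_\one$ gives an epimorphism from $Y^*\otimes H_\one(N)=0$ to $\one$. This contradiction proves the claim.

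So a mixed morphism $\FU X\to\FV Y$ factors as an epimorphism onto some $\FV Y'$, followed by $\FV$ of a monomorphism. The left and right duals of this factorization are again epi--mono factorizations. Every mixed morphism of the other type is a left dual, and also a right dual, of one of this type. Conclusion (1) follows.
\end{proof}

The next proposition is where projective objects enter. It also holds with $\cU$ and $\cV$ exchanged.

\begin{prop}\label{prop:oneside}
Assume conclusion \textup{(1)} of the Key Lemma. Let $P$ be a non-zero projective object of $\cU_A$ such that $\Gamma(P^*)$ is $\cV$-generated. Then the image of every mixed morphism comes from $\cV$.
\end{prop}

\begin{proof}
By duality it suffices to treat the image $N$ of a morphism $\FU X\to\FV Y$. By Lemma \ref{lem:ff}, it suffices to show that $N$ is $\cV$-generated.

Put $\Gamma=\Gamma(P^*)$, with inclusion $i:\Gamma\to\FU P^*$. By Lemma \ref{lem:proj} and \eqref{eq:adj}, $\Gamma\neq0$. By assumption, $\Gamma$ is the image of a mixed morphism $\FV Y_0\to\FU P^*$. So it is rigid, and $D=\Gamma^*$ is the image of a mixed morphism into $\FV Y_0^*$. Put
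\[
L=N\otimes D,\qquad Y_2=Y\otimes Y_0^*.
\]
The two inclusions give a monomorphism $j:L\to\FV Y_2$. By conclusion (1) of the Key Lemma, $j^*:\FV Y_2^*\to L^*$ is an epimorphism.

The evaluation $D\otimes\Gamma\to\one$ is non-zero, hence an epimorphism, so $N$ is a quotient of $L\otimes\Gamma$. It therefore suffices to show that $L$ is $\cV$-generated. We do this by lifting $\coev_L$ along $\id_L\otimes j^*$.

The morphisms
\[
s=\id_L\otimes\coev_\Gamma:L\to L\otimes\Gamma\otimes D,\qquad
r=\id_N\otimes\ev_\Gamma\otimes\id_D:L\otimes\Gamma\otimes D\to L
\]
satisfy $rs=\id_L$. Put
\[
u_0=(s\otimes\id_{L^*})\circ\coev_L:\one\longrightarrow L\otimes\Gamma\otimes D\otimes L^*.
\]
Moving $\FU P^*$ to the right with $\sigma$ and applying \eqref{eq:adj}, we obtain
\[
\Hom(\FV Y_1,\,L\otimes\FU P^*\otimes D\otimes Q)\cong\Hom\big(Y_1,H_P(L\otimes D\otimes Q)\big),
\]
naturally in $Y_1\in\cV$ and $Q\in\Rep A$.

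The module $L\otimes D\otimes\FV Y_2^*$ embeds in a module coming from $\cV$. Hence it and its quotient $L\otimes D\otimes L^*$ lie in $\Ind(\cU_A\boxtimes\cV)$, where $H_P$ is exact. Thus $H_P(\id\otimes j^*)$ is an epimorphism. Pull it back along the morphism $\one\to H_P(L\otimes D\otimes L^*)$ corresponding to $(\id\otimes i\otimes\id)\circ u_0$, and choose a subobject of finite length that maps onto $\one$. This gives an epimorphism $\rho:Y_1\to\one$ in $\cV$ and a morphism
\[
u:\FV Y_1\longrightarrow L\otimes\FU P^*\otimes D\otimes\FV Y_2^*
\]
such that
\[
(\id\otimes j^*)\circ u=(\id\otimes i\otimes\id)\circ u_0\circ\FV\rho .
\]

By duality, $u$ corresponds to a morphism
\[
L^*\otimes\FV Y_1\otimes\FV Y_2\otimes\Gamma\longrightarrow\FU P^*.
\]
Its source is $\cV$-generated, so its image lies in $\Gamma$. Therefore $u=(\id\otimes i\otimes\id)\circ u'$ for some $u'$. Since $L$, $D$ and $L^*$ are rigid, $\id_L\otimes i\otimes\id_{D\otimes L^*}$ is a monomorphism. It follows that $(\id\otimes j^*)\circ u'=u_0\circ\FV\rho$.

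Consequently $v=(r\otimes\id)\circ u':\FV Y_1\to L\otimes\FV Y_2^*$ satisfies
\[
(\id_L\otimes j^*)\circ v=\coev_L\circ\FV\rho .
\]
Let $\widehat v:\FV Y_1\otimes\FV Y_2\to L$ be adjoint to $v$. The last equation says that $\widehat v\circ(\id\otimes j)=\FV\rho\otimes\id_L$. So $\widehat v$ is an epimorphism, and $L$ is $\cV$-generated.
\end{proof}

The following lemma extends the self-duality of $A$ used in \cite[Section 4.2]{CKM}. We write $P(S)$ for the projective cover of a simple object $S$.

\begin{lemma}\label{lem:selfdual}
Assume \textup{(a)}, and suppose that $H_X(A)$ has finite length for all $X\in\cU$. If $P=P(S)$ and $P'=P({}^*S)$, then $H_P(A)\cong H_{P'}(A)^*$.
\end{lemma}

\begin{proof}
The object ${}^*P$ is the injective hull of ${}^*S$. Hence there are natural isomorphisms $\Hom(P,X^*)\cong\Hom(X,{}^*P)\cong\Hom(P',X)^*$ for $X\in\cU$. So the exact functors $E\mapsto H_P(E^*)$ and $E\mapsto H_{P'}(E)^*$ on $\cC$ agree naturally on the objects $X\boxtimes Y$. By the universal property of the Deligne product, they are isomorphic.

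Choose $\varepsilon:A\to\one$ non-zero. The largest subobject $K\subseteq A$ such that $\varepsilon\mu$ vanishes on $K\otimes A$ is a proper ideal, so $K=0$. Choose $A_0\subseteq A$ of finite length with $H_P(A_0)=H_P(A)$. By the descending chain condition in $A_0$, there is $A_1\subseteq A$ of finite length such that $\varepsilon\mu$ induces a monomorphism $A_0\to A_1^*$. We obtain
\[
H_P(A)\hookrightarrow H_P(A_1^*)\cong H_{P'}(A_1)^*\twoheadleftarrow H_{P'}(A)^*.
\]
Thus the length of $H_P(A)$ is at most that of $H_{P'}(A)$. Since $\cU$ is braided, ${}^{**}S\cong S$, so the reverse inequality holds too. Both arrows are therefore isomorphisms.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:mirror}]
The conclusions of the Key Lemma hold, by moderate growth or by Lemma \ref{lem:ss}.

\smallskip
\emph{Step 1: the common subcategory.}
In both cases $\cU_A$ has a non-zero projective object, and this step uses nothing more from (a) or (b). By Proposition \ref{prop:oneside}, the image of every mixed morphism comes from $\cV$. In particular $\Gamma(X^*)\cong\FV Y_0$ for some $Y_0\in\cV$. Every morphism $\FV Y\to\FU X^*$ lands in $\Gamma(X^*)$, so \eqref{eq:adj} and Lemma \ref{lem:ff} identify $Y_0$ with $H_X(A)$. Hence
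\begin{equation}\label{eq:Gamma}
H_X(A)\ \text{has finite length},\qquad\Gamma(X^*)\cong\FV H_X(A)\qquad(X\in\cU).
\end{equation}

Let $\cZ\subseteq\cU$ be the full subcategory of objects $X$ such that $\FU X$ comes from $\cV$. It is closed under sums, tensor products and duals. If $X'$ is a subobject or quotient of $X\in\cZ$, then $\FU X'$ is the image of a mixed morphism, so $X'\in\cZ$. Thus $\cZ$ is a tensor subcategory.

By Lemma \ref{lem:ff}, there is a fully faithful tensor functor $\tau:\cZ\to\cV$ with a monoidal isomorphism $\FU|_\cZ\cong\FV\circ\tau$. Transport $\FU(c_{X,X'})=\sigma_{X,\FU X'}$ along this isomorphism, one factor at a time. By naturality of $\sigma$ and \eqref{eq:centralize}, it becomes first
\[
\sigma_{X,\FV\tau X'}=\sigma^{-1}_{\tau X',\FU X}
\qquad\text{and then}\qquad
\sigma^{-1}_{\tau X',\FV\tau X}=\FV(c^{-1}_{\tau X',\tau X}).
\]
So $\tau$ is braid-reversed.

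\smallskip
\emph{Step 2: $\Gamma(X^*)$ comes from $\cU$.}
We prove this for indecomposable projective $X$ in case (a), and for all $X$ in case (b).

In case (a), take $P$ and $P'$ as in Lemma \ref{lem:selfdual}. By \eqref{eq:Gamma}, there is a mixed monomorphism $\FV H_{P'}(A)\to\FU P'^*$. By conclusion (1) of the Key Lemma, its dual is an epimorphism
\[
\FU P'^{**}\longrightarrow\FV H_{P'}(A)^*\cong\FV H_P(A)\cong\Gamma(P^*).
\]
Thus $\Gamma(P^*)$ is a $\cU$-generated submodule of $\FU P^*$, and it comes from $\cU$ by Lemma \ref{lem:ff}.

In case (b), let $Q$ be a non-zero projective object of $\cV_A$. By Step 1, the images of the mixed morphisms into $\FV Q^*$ form a directed family of submodules $\FV Y'$ with $Y'\subseteq Q^*$. Since $Q^*$ has finite length, this family has a largest member, so its sum is $\cU$-generated. Now apply Proposition \ref{prop:oneside} with $\cU$ and $\cV$ exchanged. It shows that the image of every mixed morphism comes from $\cU$. This includes each $\Gamma(X^*)$.

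\smallskip
\emph{Step 3: identification of $A$.}
Let $X$ be as in Step 2. Then $\Gamma(X^*)=\FU X_1$ for a subobject $X_1\subseteq X^*$, and $X_1\in\cZ$ by \eqref{eq:Gamma}. By naturality of \eqref{eq:adj}, every morphism $X\boxtimes Y\to A$ factors through ${}^*X_1\boxtimes Y$. The images of these morphisms sum to $A$, so $A\in\Ind(\cZ\boxtimes\cV)$.

The isomorphisms $\FU X\otimes\FV Y\cong\FV(\tau X\otimes Y)$ extend to an isomorphism $F\cong\FV\circ G$ on $\cZ\boxtimes\cV$, with $G$ as in the proof of Main Theorem \ref{mthm:glue}. It is monoidal, because $\sigma_{Y,\FU X'}$ corresponds to $\FV(c_{Y,\tau X'})$. Therefore
\[
\Hom(W,A)\cong\Hom(FW,\one)\cong\Hom_\cV(GW,\one)\cong\Hom(W,A_\tau)\qquad(W\in\cZ\boxtimes\cV).
\]
For both algebras, multiplication corresponds to the tensor product of morphisms to $\one$. Hence $A\cong A_\tau$ as algebras, and $\cZ=\cU_A$ by Main Theorem \ref{mthm:glue}. This proves (1).

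\smallskip
\emph{Step 4: parts \textup{(2)} and \textup{(3)}.}
Assume (b), and let $Y$ be a subobject or quotient of $\tau X$. Then $\FV Y$ is the image of a mixed morphism, so it comes from $\cU$ by Step 2. Thus the essential image of $\tau$ is closed under subquotients, and it equals $\cV_A$ by Main Theorem \ref{mthm:glue}. Conversely, an equivalence $\cU_A\to\cV_A$ carries a non-zero projective object to another. This proves (2).

Suppose that $\varepsilon:A\to\one$ satisfies $\varepsilon\iota=\id$, and let $\one\to X$ be a monomorphism in $\cU_A$. By \eqref{eq:Atau}, $H_X(A)\cong{}^*(\tau X)$ naturally in $X$. So the restriction map $H_X(A)\to H_\one(A)$ is an epimorphism. Its composite with the isomorphism $H_\one(\varepsilon)$ factors through $H_X(\one)\to H_\one(\one)$. Hence $\Hom(X,\one)\to\Hom(\one,\one)$ is surjective. So $\one$ is injective in $\cU_A$, and by duality it is projective. Thus $\cU_A$ is semisimple \cite[Corollary 4.2.13]{EGNO}, which proves (3).

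\smallskip
\emph{Step 5: sufficient conditions for \textup{(b)}.}
Lemma \ref{lem:proj} covers the case of enough projectives on both sides, and the case where $A$ has finite length. If $\cU$ is finite, Step 1 applies. For a projective generator $P$ of $\cU$, the functor $H_P$ is exact and faithful. So \eqref{eq:Gamma} shows that $A$ has finite length.
\end{proof}

\subsection{Proof of the Key Lemma}\label{sec:key}

Here $A$ is simple and $\cU$ has moderate growth. We use the same letter for an object and the module induced from it, and we write $X^n$ for $X^{\otimes n}$.

\begin{lemma}\label{lem:relation}
Let one of $X,Y$ belong to $\cU$ and the other to $\Ind\cV$, and let $e:X\otimes Y\to\one$ be a morphism in $\Rep A$. Then there are $W\in\cC$, an epimorphism $p:W\to\one$, and a morphism $h:W\to Y\otimes X$ in $\Rep A$ such that
\begin{equation}\label{eq:relation}
e\circ(\id_X\otimes p\otimes\id_Y)=(e\otimes e)\circ(\id_X\otimes h\otimes\id_Y).
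\end{equation}
\end{lemma}

\begin{proof}
For any induced module $Z$, naturality gives $(e\otimes\id_Z)\circ\sigma_{Z,X\otimes Y}=\id_Z\otimes e$. By the hexagon identity, this says that
\begin{equation}\label{eq:slide}
(e\otimes\id_Z)\circ(\id_X\otimes\sigma_{Z,Y})=(\id_Z\otimes e)\circ(\sigma^{-1}_{Z,X}\otimes\id_Y)
\end{equation}
as morphisms $X\otimes Z\otimes Y\to Z$.

Define nested pairings $e_n:X^n\otimes Y^n\to\one$ by $e_0=\id$ and $e_n=e\circ(\id_X\otimes e_{n-1}\otimes\id_Y)$. The braid group $\Br_n$ acts on $Y^n$, with the generator $s_l$ acting by $\sigma_{Y,Y}$ on factors $l$ and $l+1$. The subgroup $\Br_{n-1}$ acts on the first $n-1$ factors. For $\beta\in k[\Br_n]$, put
\[
\langle\beta\rangle_n=e_n\circ(\id_{X^n}\otimes\beta),
\]
and let $d_n$ be the rank of the linear map $\beta\mapsto\langle\beta\rangle_n$.

\smallskip
\emph{Moving braids from $Y$ to $X$.}
Equation \eqref{eq:slide}, for $Z=Y$ and for $Z=X$, gives
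\begin{align*}
e_2\circ(\id_{X^2}\otimes\sigma_{Y,Y})&=(e\otimes e)\circ(\id_X\otimes\sigma_{Y,X}^{-1}\otimes\id_Y),\\
e_2\circ(\sigma_{X,X}^{-1}\otimes\id_{Y^2})&=(e\otimes e)\circ(\id_X\otimes\sigma_{X,Y}\otimes\id_Y).
\end{align*}
The right sides agree by \eqref{eq:centralize}. Applying this inside $e_n$, one generator at a time, we find for each $b\in\Br_n$ a braiding automorphism $\delta_b$ of $X^n$ with $\langle b\rangle_n=e_n\circ(\delta_b\otimes\id)$. This has two consequences.

First, $\langle b\beta\rangle_n=\langle\beta\rangle_n\circ(\delta_b\otimes\id)$. Hence
\begin{equation}\label{eq:ideal}
\langle\beta\rangle_n=0\quad\Longrightarrow\quad\langle b\beta\rangle_n=0 .
\end{equation}
Second, $d_n$ is at most both $\dim\End(X^n)$ and $\dim\End(Y^n)$, computed in $\Ind\cC$. One of $X,Y$ lies in $\cU$, so every $d_n$ is finite, and $d_n<n!$ for some $n$. As $d_0=1$, we can fix $n\geq1$ with $d_n<n\,d_{n-1}$.

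\smallskip
\emph{Decomposable pairings.}
Put $W=X^{n-1}\otimes Y^{n-1}$. Call a morphism $X\otimes W\otimes Y\to\one$ \emph{decomposable} if it equals the right side of \eqref{eq:relation} for some $h$. Decomposable morphisms form a vector space, which is stable under precomposition with endomorphisms of $W$.

For $1\leq j\leq n$, put $\gamma_j=s_js_{j+1}\cdots s_{n-1}$, so that $\gamma_n=1$. We claim that $\langle\gamma_j\rangle_n$ is decomposable for $j<n$. Put $m=n-j\geq1$. Then $\gamma_j$ acts as $\id_{Y^{j-1}}\otimes\sigma_{Y^m,Y}$, and \eqref{eq:slide} with $Z=Y^m$ gives
\[
\langle\gamma_j\rangle_n=(e_m\otimes e)\circ(\id_{X^m}\otimes\sigma^{-1}_{Y^m,X}\otimes\id_Y)\circ(\id_{X^{m+1}}\otimes e_{j-1}\otimes\id_{Y^{m+1}}).
\]
This is decomposable, with
\[
h=(e_{m-1}\otimes\id_{Y\otimes X})\circ(\id_{X^{m-1}}\otimes\sigma^{-1}_{Y^m,X})\circ(\id_{X^m}\otimes e_{j-1}\otimes\id_{Y^m}).
\]

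\smallskip
\emph{The relation.}
Choose a subspace $S\subseteq k[\Br_{n-1}]$ of dimension $d_{n-1}$ on which $\langle-\rangle_{n-1}$ is injective. Since $d_n<n\dim S$, there are $\beta_1,\dots,\beta_n\in S$, not all zero, such that
\[
\sum_j\langle\gamma_j\beta_j\rangle_n=0 .
\]
Let $i$ be the largest index with $\beta_i\neq0$. The braid relations give $s_{l+1}\gamma_j=\gamma_js_l$ for $j\leq l\leq n-2$. Hence, for $j<i$,
\[
\gamma_i^{-1}\gamma_j=\gamma_jw,\qquad\text{where }w=(s_{i-1}\cdots s_{n-2})^{-1}\in\Br_{n-1}.
\]
Applying \eqref{eq:ideal} with $b=\gamma_i^{-1}$, we obtain
\[
\langle\beta_i\rangle_n=-\sum_{j<i}\langle\gamma_jw\beta_j\rangle_n .
\]
The right side is decomposable. The left side is $e\circ(\id_X\otimes p\otimes\id_Y)$, with $p=\langle\beta_i\rangle_{n-1}\neq0$.

This gives \eqref{eq:relation} with $W$ induced from an ind-object. Replace that object by a subobject of finite length on whose induced module $p$ is still non-zero. Then $p$ is an epimorphism, because $\one$ is simple.
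\end{proof}

\begin{proof}[Proof of the Key Lemma]
Let $f:Y\to X$ be either a mixed morphism, or a morphism with $Y\in\Ind\cV$ and $X\in\cU$. Apply Lemma \ref{lem:relation} to $e=\ev_X\circ(\id\otimes f):X^*\otimes Y\to\one$. By duality, \eqref{eq:relation} becomes
\begin{equation}\label{eq:first}
p\otimes f=(f\otimes e)\circ(h\otimes\id_Y):W\otimes Y\longrightarrow X .
\end{equation}

For (2), take $Y\in\Ind\cV$ and $f$ with image $\Gamma(X)$, for instance the sum of a representative set of mixed morphisms into $X$. Since $W$ is induced from $\cC$, the morphism $h$ factors through $Y_0\otimes X^*$ for some subobject $Y_0\subseteq Y$ in $\cV$. The left side of \eqref{eq:first} has image $\Gamma(X)$, while the right side has image contained in $f(Y_0)$. So $\Gamma(X)=f(Y_0)$.

For (1), let $f$ be mixed. Then also $e=\ev_Y\circ(f^*\otimes\id)$, and \eqref{eq:relation} gives
\begin{equation}\label{eq:second}
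f^*\otimes p=(e\otimes f^*)\circ(\id_{X^*}\otimes h).
\end{equation}
Let $f=i\pi$ and $f^*=i'\pi'$ be the epi--mono factorizations, with images $N$ and $N'$. By right exactness of the tensor product, $e=\bar e\circ(\pi'\otimes\pi)$ for a unique $\bar e:N'\otimes N\to\one$. Put $\bar h=(\pi\otimes\pi')\circ h$. Cancelling monomorphisms and epimorphisms in \eqref{eq:first} and \eqref{eq:second} gives
\begin{equation}\label{eq:zigzag}
(\id_N\otimes\bar e)\circ(\bar h\otimes\id_N)=p\otimes\id_N,\qquad
(\bar e\otimes\id_{N'})\circ(\id_{N'}\otimes\bar h)=\id_{N'}\otimes p .
\end{equation}

We finish with the usual argument for a surjective Morita context. Computing $(\id_N\otimes\bar e\otimes\id_{N'})\circ(\bar h\otimes\bar h)$ in two ways with \eqref{eq:zigzag} shows that $\bar h\otimes p=p\otimes\bar h$. If $\kappa:K\to W$ is the kernel of $p$, then
\[
\bar h\kappa\circ(\id_K\otimes p)=p\kappa\otimes\bar h=0 .
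\]
Since $\id_K\otimes p$ is an epimorphism, $\bar h\kappa=0$. So $\bar h=\coev\circ p$ for a morphism $\coev:\one\to N\otimes N'$. Cancelling $p$ in \eqref{eq:zigzag} shows that $(N',\bar e,\coev)$ is a left dual of $N$. The definition of $\bar e$ gives $\pi'=i^*$ and $i'=\pi^*$.

Finally, apply this to the mixed morphism ${}^*f$. It shows that $N$ is a left dual of the image of ${}^*f$. So $N$ also has a right dual.
\end{proof}

\section{From tensor categories to vertex operator algebras}

\subsection{Extensions as algebras}

Let $U$ and $V$ be as in Main Theorem \ref{mthm:voa}, and write $\cC^1_U$ for the category of $C_1$-cofinite grading-restricted generalized $U$-modules. We use three results from the literature.

\begin{enumerate}
\item By \cite[Theorem 1.4]{M3}, $\cC^1_U$ is a locally finite abelian ribbon category, with duals given by contragredients and twist $\theta=e^{2\pi iL(0)}$. The estimate stated just before that theorem bounds $\dim\Hom((X')^{\boxtimes n}\boxtimes X^{\boxtimes n},U)$ exponentially in $n$, where $\boxtimes$ here denotes the fusion product. By rigidity this is $\dim\End(X^{\boxtimes n})$, so $\cC^1_U$ has moderate growth. The same applies to $V$.

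\item By \cite[Theorems 1.1 and 1.2]{M2}, the vector space tensor product identifies the Deligne product of $\cC^1_U$ and $\cC^1_V$ with $\cC^1_{U\otimes V}$ as a braided tensor category. This category is closed under contragredients, since it is closed under submodules and each object is a quotient of some $X\otimes Y$.

\item By \cite[Theorems 1.2 and 1.3]{CMY}, which extend \cite{HKL}, conformal vertex algebra extensions of $U\otimes V$ in $\Ind\cC^1_{U\otimes V}$ are the same as non-zero commutative algebras there with $\theta_A=\id$. The grading restrictions imposed on both sides in \cite{CMY} play no role in this correspondence, and we omit them, as in \cite[Section 5.3]{CKM} and \cite{M1}. The two notions of ideal agree.
\end{enumerate}

\begin{lemma}\label{lem:commutant}
The subalgebras $U$ and $V$ are mutual commutants in an extension $A$ if and only if the units form a dual pair in $A$.
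\end{lemma}

\begin{proof}
A homomorphism $X\otimes V\to A$ sends $X\otimes\one$ into the commutant of $V$. If that commutant is $U$, the image lies in $U\otimes V$.

Conversely, let $a$ lie in the commutant of $V$, and let $X\in\cU$ be the $U$-module it generates. The vectors of $X$ are vacuum-like for $V$, so $x\otimes v\mapsto v_{-1}x$ is a homomorphism $X\otimes V\to A$ by \cite{Li}. For a dual pair its image lies in $U\otimes V$. Since $V$ is simple, its commutant in $U\otimes V$ is $U$, so $a\in U$. The same arguments apply with $U$ and $V$ exchanged.
\end{proof}

\subsection{The main theorems for vertex operator algebras}

\begin{proof}[Proof of Main Theorem \ref{mthm:voa}]
The images of the morphisms $a_X$ of \eqref{eq:aX} sum to $A_\tau$. Under \eqref{eq:Atau}, the composite $\theta_{A_\tau}\circ a_X$ corresponds to the evaluation twisted by the automorphism $\theta_{\tau X}\circ\tau(\theta_X)$ of $\tau X$. Hence $\theta_{A_\tau}=\id$ if and only if $\theta_{\tau X}=\tau(\theta_X)^{-1}$ for all $X$. Part (1) now follows from Main Theorem \ref{mthm:glue} and Lemma \ref{lem:commutant}.

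In case (i) of part (2), pairing $A$ with $U\otimes V$ gives a non-zero homomorphism
\[
\varepsilon:A\longrightarrow(U\otimes V)'\cong U\otimes V,
\]
so condition (a) of Main Theorem \ref{mthm:mirror} holds. In case (ii), condition (b) holds. That theorem gives $A\cong A_\tau$, and the twist condition follows from $\theta_A=\id$.

In part (3), the invariant form is non-degenerate on $A_{(0)}=\CC\one$. So $\varepsilon\iota$ is a non-zero endomorphism of the simple module $U\otimes V$, and $\iota$ splits. By Main Theorem \ref{mthm:mirror}(3), $\cU_A$ is semisimple, and \eqref{eq:Atau} gives the stated decomposition. In case (ii), $\tau$ is an equivalence onto a subcategory closed under submodules. It therefore sends distinct simple modules to distinct simple modules.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C2}]
For an $\mathbb{N}$-graded $C_2$-cofinite vertex operator algebra, all grading-restricted generalized modules are $C_1$-cofinite, and they form a finite abelian category; see \cite{Hu} and \cite[Section 1]{M2}. This applies to $U$, $V$ and $U\otimes V$. So every vertex operator algebra extension of $U\otimes V$ lies in $\Rep U\boxtimes\Rep V$, and case (ii) of Main Theorem \ref{mthm:voa} applies.

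Conversely, each $A_\tau$ has finite length by Main Theorem \ref{mthm:mirror}, so it satisfies the grading restrictions. The correspondence is injective by Main Theorem \ref{mthm:glue}. The last assertion is Main Theorem \ref{mthm:voa}(3).
\end{proof}

\end{document}
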